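\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cO}{\overline\Omega}
\newcommand{\eb}{\overline e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}

\title[Transportation costs with Dirichlet and Robin conditions]{Transportation costs and minimizing movements for reaction-diffusion equations with Dirichlet and Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

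\begin{document}

\begin{abstract}
Morales obtained reaction-diffusion equations with Dirichlet data from a minimizing movement scheme for the entropy. He argued heuristically that related schemes should produce Robin conditions and reactions with a concave mobility. We prove convergence for all these problems, in $L^1$ and locally uniformly in time, for bounded measurable potentials and initial data of finite entropy. In the Dirichlet case the domain is any bounded open set. For Morales's original scheme we show that the whole family converges for all non-negative integrable initial data and all continuous positive boundary data, and that the uniform error for $C^2$ solutions has the optimal order $\tau$.
\end{abstract}

\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} showed that the Fokker--Planck equation can be solved by minimizing, at each time step $\tau$, the sum of the Wasserstein term $W_2^2/2\tau$ and the entropy
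\[
E(\rho)=\int_\Omega(\rho\log\rho-\rho+V\rho+1)\,dx.
\]
In a bounded domain the limit has no flux through the boundary. Figalli and Gigli \cite{FG} turned the boundary into a reservoir and obtained the boundary value $e^{-V}$. Morales \cite{Mo} added a toll for using the reservoir and a price for creating mass. He considered the equation
\begin{equation}\label{pde}
\partial_t\rho=\div(\nabla\rho+\rho\nabla V)-m(\rho)F_x'(\rho)\quad\text{in }\Omega,
\end{equation}
with $F_x$ convex and $m$ concave, under either of the conditions
\begin{equation}\label{bc}
\rho=\rho_D\qquad\text{or}\qquad-\langle\nabla\rho+\rho\nabla V,\nu\rangle=g_R(\rho-\rho_R)\quad\text{on }\pO.
\end{equation}
His main result \cite[Theorem 4.1]{Mo} treats the Dirichlet condition with $m\equiv1$, and gives a subsequence converging in $L^2(0,T;L^2_{loc}(\Omega))$. It requires a Lipschitz domain with the interior ball condition, Lipschitz $V$ and $\rho_D$, an initial datum bounded above and away from zero, and a list of conditions on the reaction. For the Robin condition and for general $m$ he proposed a dynamic cost, supported by formal arguments \cite[Section 2]{Mo}.

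The closest later work is by Quattrocchi \cite{Qu}. For the Dirichlet problem without reaction, he allows any bounded open set, initial data of finite entropy, a Lipschitz toll, and bounded $V$ locally in $W^{1,p}$ with $p>d$. He obtains subsequences converging in the Figalli--Gigli distance at each time, and in $L^1_{loc}((0,\infty);L^q)$ for $q<d/(d-1)$. Nonlinear diffusion with constant Dirichlet data is treated in \cite{KKS,EM}. Reactions with mobility $m(\rho)=\rho$ and no boundary flux are studied in \cite{Fl,GLM}, and models in which the boundary carries its own evolving mass in \cite{Mon,CMS}. To our knowledge, the schemes proposed in \cite[Section 2]{Mo} have not been justified, and no error estimate is known for the scheme of \cite[Theorem 4.1]{Mo}.

Our goal is to cover all the problems \eqref{pde}--\eqref{bc}. We assume throughout:
\begin{itemize}
\item[(B1)] $\Omega\subset\R^d$ is open and bounded, and $V\in L^\infty(\Omega)$.
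\item[(B2)] $m:[0,\infty)\to[0,\infty)$ is continuous, concave, and not identically zero.
\end{itemize}
Thus $m$ is non-decreasing, and positive on $(0,\infty)$. A Borel function $e(z,x)=e_x(z)$ with values in $\R\cup\{\infty\}$ is called \emph{admissible} if:
\begin{itemize}
\item[(C1)] Each $e_x$ is convex and lower semicontinuous on $\R$, and $e_x(0)=0$.
\item[(C2)] For every $K$ there is $C_K$ such that $e_x(z)\ge K|z|-C_K$ for all $z$ and $x$.
\end{itemize}
We write $e_x^*$ for the Legendre transform of $e_x$, and usually omit $x$. There are two cases:
\begin{itemize}
\item[(D)] $e$ is admissible on $\Omega$, and $\Psi:\pO\to\R$ is Lipschitz.
\item[(R)] $\Omega$ is Lipschitz, $e$ and $\eb$ are admissible on $\Omega$ and $\pO$ respectively, and $e^*$ extends continuously to $\R\times\cO$.
\end{itemize}
Each case has its own cost between densities $\mu,\rho\in L^1_+(\Omega)$. Integrals over $\pO$ are taken with respect to $\mathcal H^{d-1}$, and $c(x,y)=|x-y|^2/2\tau$.

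\medskip
\noindent\textbf{Problem 1.1 (The cost in case (D)).} \textit{Let $W_\tau(\mu,\rho)$ be the infimum of
\[
\int\big(c(x,y)+\Psi(y)1_{\Omega\times\pO}-\Psi(x)1_{\pO\times\Omega}\big)\,d\gamma+\tau\int_\Omega m(\rho)e(h)
\]
over finite positive measures $\gamma$ on $(\cO\times\cO)\setminus(\pO\times\pO)$ and functions $h$ such that $s=m(\rho)h$ is integrable, $(\pi_{1\#}\gamma)_{|\Omega}=\mu$, and $(\pi_{2\#}\gamma)_{|\Omega}=\sigma:=\rho+\tau s$.}

\medskip
\noindent\textbf{Problem 1.2 (The cost in case (R)).} \textit{Consider the infimum of
\[
\int_0^\tau\bigg(\frac12\int_\Omega\varrho|v|^2+\int_\Omega m(\varrho)e(h)+\int_\pO\eb(b)\bigg)dt
\]
over paths of densities $\varrho_t$ from $\mu$ to $\rho$ such that $\varrho v$, $s=m(\varrho)h$ and $b$ are integrable and
\begin{equation}\label{ce}
\int_\Omega\zeta(\varrho_t-\varrho_0)=\int_0^t\bigg(\int_\Omega\varrho v\cdot\nabla\zeta-\int_\Omega\zeta s-\int_\pO\zeta b\bigg)dt'
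\end{equation}
for all $t$ and all $\zeta\in C_c^\infty(\R^d)$. Let $W_\tau(\mu,\cdot)$ be the lower semicontinuous envelope in $L^1$ of this infimum.}

\medskip
For $m\equiv1$, Problem 1.1 is \cite[Problem 1.1]{Mo}. Problem 1.2 is \cite[Problem 2.1]{Mo}; the envelope serves only to guarantee that minimizers exist (see Remark \ref{relax}). Starting from $\rho_0$, we set
\begin{equation}\label{scheme}
\rho_{n+1}=\operatorname*{argmin}_\rho\big\{E(\rho)+W_\tau(\rho_n,\rho)\big\},\qquad\rho^\tau(t)=\rho_{[t/\tau]}.
\end{equation}
In terms of $f=\rho e^V$ and $u=\log f\in[-\infty,\infty)$, the limit problem is
\begin{equation}\label{limit}
\begin{cases}
\partial_t\rho=\div(e^{-V}\nabla f)-s,\quad s\in m(\rho)\,\partial e^*(u)&\text{in }\Omega,\\
u=\Psi&\text{on }\pO,\text{ in case (D)},\\
-e^{-V}\partial_\nu f=b\in\partial\eb^*(u)&\text{on }\pO,\text{ in case (R)}.
\end{cases}
\end{equation}
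To recover \eqref{pde}--\eqref{bc}, take $\Psi=\log\rho_D+V$, and take for $e_x^*$ and $\eb_x^*$ the primitives, with infimum zero, of $p\mapsto F_x'(e^{p-V})$ and $p\mapsto g_R(e^{p-V}-\rho_R)$. Any bounded measurable $g_R,\rho_R\ge0$ are allowed. Vanishing or discontinuous reactions and nonlinear boundary laws are also included.

We prove the following.
\begin{enumerate}[(1)]
\item In both cases, if $E(\rho_0)<\infty$, the scheme converges along subsequences to weak solutions of \eqref{limit}, in $L^1(\Omega)$ and uniformly on bounded time intervals. The whole family converges if $m$ is constant. For data of the kind considered in \cite{Mo}, it converges for every concave $m$. This is the main result, Theorem \ref{main}.
\item For Morales's original scheme, the whole family converges for every $\rho_0\in L^1_+(\Omega)$ and every continuous $\Psi$. For $C^2$ solutions and potentials the error in $L^\infty$ is $O(\tau)$, on any bounded open set, and this order is optimal (Theorem \ref{second}).
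\item One proposal of \cite[Section 2]{Mo} fails. It is suggested there to obtain Dirichlet data from Problem 1.2 with $\eb(b)=\Psi b$. That cost is $-\infty$ whenever $\Psi$ is not locally constant (Proposition \ref{degenerate}). This is why we insert the mobility into Problem 1.1 instead.
\end{enumerate}
We do not obtain a rate for rough data. The positivity of $\rho_D$ is built into the scheme, since \eqref{scheme} is unbounded below when $\rho_n\ne0$ and $\inf\Psi=-\infty$.

The proof of (1) uses De Giorgi's energy-dissipation principle \cite{AGS}, with lower limits taken term by term as in \cite{SS}. Erbar and Meglioli \cite{EM} used this principle for constant Dirichlet data on Lipschitz domains. The proof of (2) extends to the present costs the $L^1$ contraction principle of Jacobs, Kim and Tong \cite{JKT}.

Section 2 explains the idea of the proof. Section 3 studies the two costs. In Section 4 we state both theorems and prove the first. Section 5 studies the minimizers of Morales's original scheme and proves the second. Appendix A contains a chain rule and two auxiliary constructions.

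\section{Heuristics}

This section is motivation only. Along a smooth solution of \eqref{ce},
\[
\frac{d}{dt}E=\int_\Omega\varrho v\cdot\nabla u-\int_\Omega us-\int_\pO ub.
\]
By Young's inequality, the entropy lost along a path is at most its cost plus the time integral of
\[
\cD=\frac12\int_\Omega\varrho|\nabla u|^2+\int_\Omega m(\varrho)e^*(u)+\int_\pO\eb^*(u).
\]
Equality holds exactly for solutions of \eqref{limit}. It therefore suffices to show that the minimum in \eqref{scheme} is asymptotically at most $E(\rho_n)-\tau\cD$. This requires only good competitors, and we obtain them by running simple parabolic equations for time $\tau$. No regularity of optimal paths is needed.

\section{Properties of the costs}

In case (D), integrals over $\pO$ are to be omitted and $\cZ=C_c^\infty(\Omega)$. We also replace $\Psi$ by its Whitney extension, which is Lipschitz on $\R^d$ and smooth in $\Omega$. In case (R) we set $\cZ=C_c^\infty(\R^d)$ and $\Psi=0$. We write $\widehat E(\rho)=E(\rho)-\int_\Omega\Psi\rho$ and use the convention $0\cdot\infty=0$.

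By (C1) and (C2), $e_x^*$ has infimum zero and is locally bounded, uniformly in $x$. Its limit $e_x^*(-\infty)$ is $0$ if $e_x^*$ is non-decreasing, and $\infty$ otherwise. The same holds for $\eb^*$. With $s=m(r)h$ we have
\[
m(r)e(h)=\ell(r,s):=\sup_{p\in\R}\big(ps-m(r)e^*(p)\big),
\]
and $\ell(r,s)=\infty$ if $m(r)=0\ne s$. The function $\ell$ is jointly convex, lower semicontinuous, and non-increasing in $r$. Moreover,
\begin{equation}\label{ell}
\ell(r,s)\ge K|s|-C_K(1+r),\qquad\ell(r,\chi h)\le\chi e(h)\ \text{ for }0\le\chi\le m(r).
\end{equation}

A competitor in Problem 1.1 or 1.2 will be called a \emph{move} from $\mu$ to $\rho$. We denote its cost by $\mathcal C$ and the first term of its cost by $\cT$. We set
\[
\cK=\int c\,d\gamma,\quad\cS=\tau\|s\|_1\quad\text{in (D)},\qquad
\cK=\cT,\quad\cS=\int_0^\tau(\|s\|_1+\|b\|_1)\,dt\quad\text{in (R)}.
\]
In case (D), every $w\in C(\cO)$ equal to $\Psi$ on $\pO$ satisfies
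\begin{equation}\label{tilt}
\cT=\int\big(c(x,y)+w(y)-w(x)\big)\,d\gamma+\int_\Omega w(\mu-\sigma).
\end{equation}

\begin{lemma}\label{step}\textbf{(A step of the scheme)} For small $\tau$, every move satisfies
\begin{equation}\label{coercive}
\mathcal C\ge\int_\Omega\Psi(\mu-\rho)+\tfrac12(\cK+\cS)-C\tau(1+\|\mu\|_1+\|\rho\|_1),
\end{equation}
and $E+W_\tau(\mu,\cdot)$ has a unique minimizer whenever $E(\mu)<\infty$. For Problem 1.1, a unique minimizer exists for every $\mu\in L^1_+$ and every continuous $\Psi$, and it is reached by an optimal move.
\end{lemma}

\begin{proof}
In case (D), let $L=\operatorname{Lip}\Psi$. Then $|\Psi(y)-\Psi(x)|\le c/2+\tau L^2$, and the mass of $\gamma$ is at most $\|\mu\|_1+\|\rho\|_1+\cS$. So \eqref{coercive} follows from \eqref{tilt} and \eqref{ell}. In case (R) it follows from \eqref{ell}, (C2), and $\|\varrho_t\|_1\le\|\mu\|_1+\cS$.

The costs are convex in $(\gamma,s,\rho)$ and in $(\varrho,\varrho v,s,b)$, and the constraints are linear. Hence $W_\tau(\mu,\cdot)$ is convex, and uniqueness follows from the strict convexity of $E$. In case (R), $W_\tau(\mu,\cdot)$ is weakly lower semicontinuous and $W_\tau(\mu,\mu)\le0$. Existence then follows from \eqref{coercive} and the Dunford--Pettis theorem.

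For Problem 1.1, sending $\mu$ to a boundary point gives a finite value. Also $\cT\ge-\|\Psi\|_\infty(\|\mu\|_1+\|\rho\|_1+\cS)$. By \eqref{ell}, along a minimizing sequence of moves the mass of $\gamma$ is bounded and $\rho,s$ are equi-integrable. Take weak limits. The limit plan does not charge $\pO\times\pO$, because for each neighborhood $U$ of $\pO$ the plans of the sequence satisfy $\gamma(U\times U)\le\int_{U\cap\Omega}(\mu+\sigma)$. The term $\cT$ converges by \eqref{tilt}, and the other terms are weakly lower semicontinuous.
\end{proof}

For $E(\mu)<\infty$, define the discrete dissipation
\[
\cD_\tau(\mu)=\frac1\tau\sup\big\{E(\mu)-E(\rho)-\mathcal C\big\}\ge0,
\]
where the supremum is over all $\rho$ and all moves from $\mu$ to $\rho$. With $f=\mu e^V$ and $u=\log f$, define
\[
\cD(\mu)=2\int_\Omega e^{-V}|\nabla\sqrt f|^2+\int_\Omega m(\mu)e^*(u)+\int_\pO\eb^*(u)
\]
if $\sqrt f\in H^1(\Omega)$ and, in case (D), $\sqrt f-e^{\Psi/2}\in H^1_0(\Omega)$. Otherwise set $\cD(\mu)=\infty$. In case (R), boundary values are defined through the trace of $\sqrt f$.

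For a weight $a$ on an open set $\omega$, with $\log a$ bounded, we write
\[
H_a(z)=\int_\omega a(z\log z-z+1),\qquad I_a(z)=4\int_\omega a|\nabla\sqrt z|^2.
\]
For $\omega=\Omega$, and up to a constant, $H_a(\rho/a)$ equals $E(\rho)$ if $a=e^{-V}$, and $\widehat E(\rho)$ if $a=e^{\Psi-V}$.

\begin{proposition}\label{slope}\textbf{(Lower bound for the dissipation)} Suppose that, along a sequence $\tau\downarrow0$, $\mu_\tau\rightharpoonup\mu$ in $L^1(\Omega)$ and $E(\mu_\tau)$ is bounded. Then $\liminf\cD_\tau(\mu_\tau)\ge\cD(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\cD_\tau(\mu_\tau)\to D<\infty$, and we pass to subsequences freely. We use the flows $z_t$ of Lemma \ref{flow}, started at $\mu_\tau/a$. Their masses are bounded. If $\int_0^\tau I_a(z_t)\,dt\le C\tau$, the equation shows that $az_t-\mu_\tau\to0$ in distributions, uniformly for $t\le\tau$. In that case, by Rellich's theorem,
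\begin{equation}\label{good}
I_a(z_{t_\tau})\le C\quad\Longrightarrow\quad\sqrt{z_{t_\tau}}\to\sqrt{\mu/a}\ \text{ weakly in }H^1(\omega)\text{ and strongly in }L^2(\omega)
\end{equation}
for times $t_\tau\le\tau$. If $\omega$ is Lipschitz, the traces converge in $L^2(\partial\omega)$ as well.

\smallskip
\textit{Step 1: test rates.} Let $a=e^{-V}$, $f=\mu/a$ and $u=\log f$. Fix $k\in\mathbb N$ and $\theta\in(0,1)$. Let $h(x)$ be the right derivative of $e_x^*$ at $\max(u(x),-k)$, and put
\[
G_k=\{|u|\le k\}\cup\{u=-\infty,\ h<0\}.
\]
These sets increase with $k$, and $e^*(u)=0$ outside their union. Redefine $h=0$ outside $G_k$. Then $h$ and $e(h)$ are bounded. By (B2) we can choose $j\ge4e^k$ such that
\begin{equation}\label{margin}
\theta m(\mu(x))\le m(a(x)z)\quad\text{if }x\in G_k,\ z\ge0,\ |z-f(x)|\le2/j.
\end{equation}
Set
\[
\chi(x,z)=\theta m(\mu(x))1_{G_k}(x)\big(1-j|z-f(x)|\big)_+,\qquad\alpha=\chi h,
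\]
and
\[
P(z,z')=\chi(z)\big(h\log z'-e(h)\big).
\]
The function $\alpha$ satisfies the hypotheses of Lemma \ref{flow}. For $z,z'\ge0$ with $|z-z'|\le1/j$, the function $P$ is lower semicontinuous in $(z,z')$ and uniformly bounded below. Moreover,
\[
P(f,f)=\theta1_{G_k}m(\mu)e^*(u),
\]
including at points where $f=0$.

\smallskip
\textit{Step 2: case (R).} First use the flow on $\Omega$ without sources. The path $\varrho_t=az_t$ is a move of cost $\frac12\int_0^\tau I_a$, so \eqref{flowineq} gives $\frac12\int_0^\tau I_a\le\tau\cD_\tau(\mu_\tau)$. By \eqref{good}, $\sqrt f\in H^1(\Omega)$.

Thus $f$ has a trace, and we can repeat Step 1 on $\pO$, with $\eb$ in place of $e$ and $m\equiv1$. Call the resulting functions $\beta$ and $\overline P$. Now use the flow with sources $\alpha$ and $\beta$. By \eqref{margin}, it is a move with $s=\alpha(z)$ and $b=\beta(z)$. From \eqref{flowineq} and \eqref{ell} we get
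\[
\cD_\tau(\mu_\tau)\ge\frac1\tau\int_0^\tau\bigg(\frac12I_a(z_t)+\int_\Omega P(z_t,z_t)+\int_\pO\overline P(z_t,z_t)\bigg)dt.
\]
Choose $t_\tau$ at which the integrand does not exceed its mean. By \eqref{good} and Fatou's lemma,
\[
D\ge\frac12I_a(f)+\int_\Omega P(f,f)+\int_\pO\overline P(f,f).
\]
Let $k\to\infty$ and $\theta\uparrow1$.

\smallskip
\textit{Step 3: case (D), the interior terms.} Let $\omega\Subset\Omega$ be open and Lipschitz, and use the flow on $\omega$ with no sources and no boundary flux. Let $\varrho_t=az_t$ in $\omega$ and $\varrho_t=\mu_\tau$ elsewhere. The Benamou--Brenier inequality $W_2^2(\varrho_0,\varrho_t)\le t\int_0^t\!\int\varrho|v|^2$ for the continuity equation in $\R^d$ \cite{BB}, \cite[Theorem 8.3.1]{AGS}, gives for $t\le\tau$ a plan on $\Omega\times\Omega$ from $\mu_\tau$ to $\varrho_t$ with $\int c\,d\gamma\le\frac12\int_0^tI_a$.

Complete this plan to a move by taking $s=\alpha(z_t)1_\omega$. In $\omega$ the end point is $\rho=az_t'$, where $z_t'=z_t-\tau\alpha(z_t)/a$. For small $\tau$ we have $z_t'\ge0$ and $|z_t'-z_t|\le1/j$, so $\chi(z_t)\le m(\rho)$ by \eqref{margin}. By convexity, $E(\rho)-E(\varrho_t)\le-\tau\int_\omega\alpha(z_t)\log z_t'$. Hence
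\[
\cD_\tau(\mu_\tau)\ge\frac1{2\tau}\int_0^tI_a(z_{t'})\,dt'+\int_\omega P(z_t,z_t')\qquad(0<t\le\tau).
\]
The choice $t=\tau$ shows that $\int_0^\tau I_a\le C\tau$. Given $\eps\in(0,1)$, we can therefore pick $t\in((1-\eps)\tau,\tau)$ with $I_a(z_t)\le C/\eps$. Pick also a time in $(0,t)$ at which $I_a$ does not exceed its mean over $(0,t)$. Applying \eqref{good} at these two times gives
\[
D\ge2(1-\eps)\int_\omega e^{-V}|\nabla\sqrt f|^2+\theta\int_{\omega\cap G_k}m(\mu)e^*(u).
\]
Let $\eps\downarrow0$, $\theta\uparrow1$, $k\to\infty$ and $\omega\uparrow\Omega$.

\smallskip
\textit{Step 4: case (D), the boundary condition.} Now take $a=e^{\Psi-V}$ and the Dirichlet flow on $\Omega$. Lemma \ref{plan} gives a move from $\mu_\tau$ to $az_\tau$ with $h=0$ and $\cK\le\frac12\int_0^\tau I_a$. By \eqref{tilt}, $\mathcal C\le\frac32\cK+C\tau+\int_\Omega\Psi(\mu_\tau-az_\tau)$. Together with \eqref{flowineq}, this yields
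\[
\tau\cD_\tau(\mu_\tau)\ge\frac14\int_0^\tau I_a(z_t)\,dt-C\tau.
\]
So $\sqrt{z_{t_\tau}}-1$ is bounded in $H^1_0(\Omega)$ for suitable times $t_\tau$. By \eqref{good}, $\sqrt{\mu/a}-1\in H^1_0(\Omega)$. Multiplying by $e^{\Psi/2}$ completes the proof.
\end{proof}

The superlinearity of $\eb$ cannot be dropped in case (R).

\begin{proposition}\label{degenerate}\textbf{(Degeneracy of the dynamic Dirichlet cost)} Let $\Omega$ be Lipschitz, and let $\Psi:\pO\to\R$ be Lipschitz and not locally constant. If $\eb_x(b)=\Psi(x)b$, then for every $\tau>0$ the infimum in Problem 1.2 is $-\infty$ whenever it is not $+\infty$.
\end{proposition}

\begin{proof}
Choose a chart in which $\Omega=\{x_d>\phi(x')\}$ and $\Psi(x',\phi(x'))$ is not constant on some segment. Subdividing the segment, we find $c_0>0$ and boundary points $p,q$, with $r=|p'-q'|$ arbitrarily small, such that $\Psi(p)-\Psi(q)\ge c_0r$.

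Let $X:[0,\tau]\to\R^d$ be the following curve, run at constant speed. It starts at distance $r$ below $p$, rises vertically to the graph of $\phi+r$, follows that graph above the segment $[p',q']$, and descends to distance $r$ below $q$. Its length is at most $Cr$. With a standard mollifier $\eta_\eps$, put
\[
\varrho_t=\eta_\eps(\cdot-X_t)_{|\Omega},\qquad v=\dot X,\qquad s=0,\qquad b=\eta_\eps(\cdot-X_t)\,\dot X\cdot\nu.
\]
This solves \eqref{ce}, and $\varrho_0=\varrho_\tau=0$ for small $\eps$. The flux $b$ is bounded in $L^1$ as $\eps\downarrow0$ and is supported within distance $C\eps$ of $p$ and $q$. Its integral is $-1$ near $p$ and $1$ near $q$. Hence
\[
\frac12\int_0^\tau\!\!\int_\Omega\varrho|v|^2+\int_0^\tau\!\!\int_\pO\Psi b\le\frac{Cr^2}{\tau}-c_0r+C\eps,
\]
which is negative for suitable $r$ and $\eps$. Add $M$ times $(\varrho,\varrho v,0,b)$ to any path of finite cost. The kinetic term is subadditive, $\ell$ is non-increasing in the density, and the boundary term is linear. So the cost tends to $-\infty$ as $M\to\infty$.
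\end{proof}

\section{The weak solution}

For $r>0$ set
\[
\cR_x(r)=m(r)\,\partial e_x^*(\log r+V(x)),\qquad\cB_x(r)=\partial\eb_x^*(\log r).
\]
Let $\cR_x(0)=\{0\}$ if $m(0)e_x^*(-\infty)=0$, and let $\cB_x(0)=\{0\}$ if $\eb_x^*(-\infty)=0$. Otherwise these sets are empty. The graph $\cB_x$ is monotone, and so is $\cR_x$ when $m$ is constant.

A \emph{weak solution} of \eqref{limit} is a map $\rho\in C([0,\infty);L^1_+(\Omega))$, with $\rho(0)=\rho_0$, which has the following properties for every $T$. First, $\sqrt f\in L^2(0,T;H^1(\Omega))$, and in case (D) also $\sqrt f-e^{\Psi/2}\in L^2(0,T;H^1_0(\Omega))$. Second, there are $s\in L^1((0,T)\times\Omega)$ and $b\in L^1((0,T)\times\pO)$, with $s\in\cR(\rho)$ and $b\in\cB(f)$ a.e., such that
\[
\int_\Omega\zeta(\rho(t)-\rho_0)=-\int_0^t\bigg(\int_\Omega e^{-V}\nabla f\cdot\nabla\zeta+\int_\Omega\zeta s+\int_\pO\zeta b\bigg)dt'
\]
for all $t\le T$ and $\zeta\in\cZ$. In case (D) there is no $b$.

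\begin{theorem}\label{main}
Assume (B1), (B2), and either (D) or (R). Let $\rho_0\ge0$ satisfy $E(\rho_0)<\infty$.
\begin{enumerate}[(i)]
\item Every sequence $\tau\downarrow0$ has a subsequence along which
\[
\sup_{0\le t\le T}\Big(\|\rho^\tau(t)-\rho(t)\|_{L^1(\Omega)}+|E(\rho^\tau(t))-E(\rho(t))|\Big)\to0\quad\text{for every }T,
\]
where $\rho$ is a weak solution of \eqref{limit}.
\item The weak solution is unique, and the whole family converges, under either of the following conditions:
\begin{enumerate}[(a)]
\item for some $L$, all the graphs $r\mapsto\cR_x(r)+Lr$ are monotone;
\item some weak solution is bounded away from zero on each $[0,T]\times\Omega$.
\end{enumerate}
\item Let $0<\lambda\le\rho_0e^V\le\Lambda$ and $C_0\ge0$. Suppose that $\cR_x(r)\le C_0r$ for $re^{V(x)}<\lambda$, and $\cR_x(r)\ge0$ for $re^{V(x)}>\Lambda$. In case (D) suppose that $\lambda\le e^\Psi\le\Lambda$ on $\pO$. In case (R) suppose that $\cB_x\le0$ on $[0,\lambda)$ and $\cB_x\ge0$ on $(\Lambda,\infty)$. Then
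\[
\lambda e^{-C_0t-V}\le\rho(t)\le\Lambda e^{-V}.
\]
In particular, condition (b) holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{second}
Assume (B1), let $e$ be admissible, and let $m\equiv1$. Consider the scheme of Problem 1.1 with $\rho_0\in L^1_+(\Omega)$ and $\Psi\in C(\pO)$.
\begin{enumerate}[(i)]
\item For two sets of data with $\Psi_1\le\Psi_2$, the quantity $\|(\rho_1^\tau(t)-\rho_2^\tau(t))_+\|_1$ is non-increasing in $t$.
\item The solution map $(\rho_0,\Psi)\mapsto\rho$ of Theorem \ref{main} has a unique extension to $L^1_+(\Omega)\times C(\pO)$ satisfying
\begin{equation}\label{stab}
\|\rho_1(t)-\rho_2(t)\|_1\le\|\rho_1(0)-\rho_2(0)\|_1+\|e^{-V}\|_1\max_{\pO}|e^{\Psi_1}-e^{\Psi_2}|.
\end{equation}
For all these data and all $T$, $\sup_{t\le T}\|\rho^\tau(t)-\rho(t)\|_1\to0$ as $\tau\downarrow0$. If $\Psi$ is Lipschitz, then $\rho(t_0+\cdot)$ is a weak solution for every $t_0>0$.
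\item Suppose that $V\in C^2(\R^d)$ and that a positive function $\rho\in C^2([0,T]\times\R^d)$ solves \eqref{limit} pointwise, with $\rho(0)=\rho_0$ in $\Omega$. Then, for small $\tau$,
\[
\sup_{0\le t\le T}\|\rho^\tau(t)-\rho(t)\|_{L^\infty(\Omega)}\le C\tau.
\]
There are smooth data for which the error is at least $\tau/2$ at every time $t\ge\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Theorem \ref{main} contains \cite[Theorem 4.1]{Mo}. Under the hypotheses of that paper $e(0,\cdot)$ is bounded, and subtracting it makes $e$ admissible without changing the scheme. Part (iii) then applies for small $\lambda$ and large $\Lambda$. It still applies if a concave mobility is inserted, and for Robin data with $\rho_R$ bounded and uniformly positive. Some condition is needed for uniqueness: for $V=0$, $m(r)=\sqrt r$, $F'(r)=r-1$ and no boundary flux, both $0$ and $\tanh^2(t/2)$ are weak solutions.
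\end{remark}

We begin with a comparison estimate for the limit problem.

\begin{proposition}\label{kato}\textbf{(Comparison of weak solutions)} Let $\rho_1,\rho_2$ be weak solutions and let $\kappa\ge0$. In case (D) they may have different Lipschitz data, provided $e^{\Psi_1}-e^{\Psi_2}\le\kappa$ on $\pO$. Then
\[
\bigg[\int_\Omega e^{-V}(f_1-f_2-\kappa)_+\bigg]_0^t\le-\int_0^t\!\!\int_{\{f_1-f_2>\kappa\}}(s_1-s_2).
\]
\end{proposition}

\begin{proof}
Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,0]$ and $\phi'=1$ on $[\eps,\infty)$. Apply Lemma \ref{chain} with $a=e^{-V}$ and the convex function
\[
\Phi(z_1,z_2)=(1+z_1+z_2)\,\phi(r),\qquad r=\frac{z_1-z_2-\kappa}{1+z_1+z_2}.
\]
The diffusion term $-a\sum_{i,j}\partial_{ij}\Phi\,\nabla f_i\cdot\nabla f_j$ is non-positive. The derivatives $\partial_1\Phi$ and $-\partial_2\Phi$ differ from $\phi'(r)$ by $|\phi(r)-r\phi'(r)|\le\eps$. So they converge boundedly to $1_{\{f_1-f_2>\kappa\}}$ as $\eps\downarrow0$. The limit of the boundary term is non-positive because $\cB_x$ is monotone.
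\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the definitions of $W_\tau$ and $\cD_\tau$, for each $n$ there is a move from $\rho_n$ to some $\rho_{n+1}'$ with
\begin{equation}\label{onestep}
\|\rho_{n+1}'-\rho_{n+1}\|_1\le\tau^2,\qquad E(\rho_{n+1})+\mathcal C_n+\tau\cD_\tau(\rho_n)\le E(\rho_n)+\tau^2.
\end{equation}
In case (D) we take an optimal move, so $\rho'_{n+1}=\rho_{n+1}$. In case (R), let $\varrho^\tau,v^\tau,s^\tau,b^\tau$ be the concatenation of these moves. In case (D), let $\varrho^\tau=\rho_{n+1}$ and $s^\tau=s_n$ on $(n\tau,(n+1)\tau)$.

\smallskip
\textit{Step 1: compactness.} Fix a bounded time interval. Since $\|\rho\|_1\le\widehat E(\rho)+C$, the estimates \eqref{coercive} and \eqref{onestep} and the discrete Gronwall lemma give
\[
E(\rho_N)+\sum_{n<N}(\cK_n+\cS_n)\le C.
\]
In particular, the masses of $\varrho^\tau_t$ and of the plans are bounded. We have $\sum\mathcal C_n\le C$ by \eqref{onestep}, and $\sum\cT_n\ge-C$, using \eqref{tilt} in case (D). Hence $\ell(\varrho^\tau,s^\tau)$ and $\eb(b^\tau)$ are bounded in $L^1$. By \eqref{ell} and (C2), $b^\tau$ is equi-integrable and
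\[
\int_{t_1}^{t_2}(\|s^\tau\|_1+\|b^\tau\|_1)\,dt\le\frac CK+C_K(t_2-t_1)\quad\text{for every }K.
\]

For $\zeta\in\cZ$, the integral of $\zeta$ changes during the $n$th step by at most $C_\zeta(\sqrt{\tau\cK_n}+\cS_n+\tau^2)$. The Arzel\`a--Ascoli and Dunford--Pettis theorems now give a subsequence and a weakly continuous curve $\rho$ such that
\[
\rho^\tau(t_\tau)\rightharpoonup\rho(t)\ \text{ in }L^1(\Omega)\quad\text{whenever }t_\tau\to t.
\]
Moreover $\varrho^\tau\rightharpoonup\rho$ on bounded time intervals: weakly in $L^1$ in case (D), and in duality with continuous functions on $[0,T]\times\cO$ in case (R).

Fix $T\ge0$ and integers $N=N_\tau$ with $N\tau\to T$, and set $s^\tau,b^\tau$ equal to zero after time $N\tau$. Along a further subsequence, $b^\tau\rightharpoonup b$ in $L^1$, $s^\tau\rightharpoonup s$ as measures on $[0,T+1]\times\cO$, and
\[
E(\rho_N)\to E(\rho(T))+\Delta,\qquad\Delta\ge0.
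\]

\textit{Step 2: the exchange terms.} By convexity, $\liminf\iint\eb(b^\tau)\ge\iint\eb(b)$. Next let $p$ be continuous on $[0,T+1]\times\cO$, and let $\psi=e^*(p)\ge0$. This function is bounded, and it is continuous in case (R). Write $m=\inf_im_i$ with countably many affine functions $m_i$. For every finite continuous partition of unity $(\xi_i)$,
\[
\limsup\int_0^{N\tau}\!\!\int_\Omega\psi\,m(\varrho^\tau)\le\sum_i\int_0^T\!\!\int_\Omega\psi\,\xi_i\,m_i(\rho).
\]
The infimum of the right side is $\iint\psi\,m(\rho)$. Therefore
\[
\int p\,ds-\int_0^T\!\!\int_\Omega m(\rho)e^*(p)\le\liminf\int_0^{N\tau}\!\!\int_\Omega\ell(\varrho^\tau,s^\tau)<\infty.
\]
By dominated convergence, this extends to bounded Borel $p$. Taking $p$ supported on a null set shows that $s\in L^1((0,T)\times\Omega)$. Taking the supremum over $p$ shows that the lower limit is at least $\iint\ell(\rho,s)$.

\smallskip
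\textit{Step 3: the transport term.} Let $w=\Psi+\zeta$, with $\zeta\in C_c^\infty(\R\times\Omega)$ in case (D) and $\zeta\in C_c^\infty(\R\times\R^d)$ in case (R). Consider the linear functional
\[
\cL(w)=\int_\Omega\big(w(0)\rho_0-w(T)\rho(T)\big)+\int_0^T\bigg(\int_\Omega(\rho\,\partial_tw-ws)-\int_\pO wb\bigg)dt.
\]
We claim that
\begin{equation}\label{dual}
\liminf\sum_{n<N}\cT_n\ge\cL(w)-\frac12\int_0^T\!\!\int_\Omega\rho|\nabla w|^2.
\end{equation}
In case (R) this follows from \eqref{ce} and $\frac12|v^\tau|^2\ge-v^\tau\cdot\nabla w-\frac12|\nabla w|^2$.

In case (D), use \eqref{tilt} with $w_n=w(n\tau)$. After summation by parts, the terms $\int w_n(\rho_n-\sigma_n)$ add up to $\cL(w)+o(1)$. Let $L$ be a Lipschitz constant for $w$, and let $L_n(x)$ be the Lipschitz constant of $w_n$ on $B(x,2\tau L)$. The integrand $c(x,y)+w_n(y)-w_n(x)$ is non-negative unless $|x-y|<2\tau L$, and it is always at least $-\tau L_n(x)^2/2$. Separating $x\in\Omega$ from $x\in\pO$, we see that its integral is at least
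\[
-\frac\tau2\int_\Omega L_n^2\,\rho_n-\frac{\tau L^2}2\int_{\{\operatorname{dist}(\cdot,\pO)<2\tau L\}}(\rho_{n+1}+\tau|s_n|).
\]
The functions $L_n-|\nabla w_n|$ are bounded and tend to zero locally uniformly in $\Omega$. The $\rho_n$ are equi-integrable, and $\sum\cS_n\le C$. Summing over $n$ proves \eqref{dual}.

The left side of \eqref{dual} is finite. Hence the linear map $\zeta\mapsto\iint\rho\nabla\Psi\cdot\nabla\zeta-\cL(\zeta)$ is bounded with respect to the norm of $\nabla\zeta$ in $L^2(\rho\,dx\,dt)$. It is represented by a field $q$ in the closure of these gradients. Put $v=q-\nabla\Psi$. Then $\cL(\zeta)=-\iint\rho v\cdot\nabla\zeta$, so $(\rho,v,s,b)$ satisfies \eqref{ce} for test functions in $\cZ$. Letting $\nabla\zeta\to-q$ in \eqref{dual}, we obtain
\[
\liminf\sum_{n<N}\cT_n\ge\cL(\Psi)+\int_0^T\!\!\int_\Omega\rho\Big(\frac12|v|^2+v\cdot\nabla\Psi\Big).
\]

\textit{Step 4: the equation.} Sum \eqref{onestep} over $n<N$. By Steps 2 and 3, Proposition \ref{slope} and Fatou's lemma,
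\begin{multline}\label{edi}
\Delta+\widehat E(\rho(T))-\widehat E(\rho_0)+\int_0^T\!\!\int_\Omega\Big(\frac12\rho|v|^2+\rho v\cdot\nabla\Psi-\Psi s+\ell(\rho,s)\Big)\\
+\int_0^T\!\!\int_\pO\eb(b)+\int_0^T\cD(\rho)\,dt\le0.
\end{multline}
In particular $\cD(\rho)$ is integrable. This gives the Sobolev regularity in the definition of a weak solution, and the boundary condition in case (D). By Lemma \ref{chain}, $\rho$ is continuous in $L^1$.

Let $\theta_k$ be smooth and odd, with $0\le\theta_k'\le1$, equal to the identity on $[-k,k]$, and constant on $[k+1,\infty)$. Put $u_k=\Psi+\theta_k(u-\Psi)$. Apply Lemma \ref{chain} with $a=e^{\Psi-V}$ and $\Phi_k(z)=\int_1^z\theta_k(\log r)\,dr$. Since $0\le\Phi_k(z)\le z\log z-z+1$, dominated convergence gives, as $k\to\infty$,
\[
\widehat E(\rho(T))-\widehat E(\rho_0)=\int_0^T\!\!\int_\Omega\big(\rho v\cdot\nabla(u-\Psi)-(u_k-\Psi)s\big)-\int_0^T\!\!\int_\pO u_kb+o(1).
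\]
Here $\sqrt\rho\,\nabla u$ means $2e^{-V/2}\nabla\sqrt f$. Since $u_k$ lies between $u$ and $\Psi$, we have $0\le e^*(u_k)\le e^*(u)+e^*(\Psi)$, and likewise for $\eb^*$. So we may replace $u$ by $u_k$ in the last two terms of $\cD$, with an error $o(1)$. Then \eqref{edi} becomes
\begin{multline*}
\Delta+\frac12\int_0^T\!\!\int_\Omega\rho|v+\nabla u|^2+\int_0^T\!\!\int_\Omega\big(\ell(\rho,s)+m(\rho)e^*(u_k)-u_ks\big)\\
+\int_0^T\!\!\int_\pO\big(\eb(b)+\eb^*(u_k)-u_kb\big)\le o(1).
\end{multline*}

All the integrands are non-negative. Hence $\Delta=0$ and $\rho v=-e^{-V}\nabla f$, and the last two integrands have lower limit zero a.e. Where $u$ is finite, $u_k=u$ for large $k$, and equality in Young's inequality gives $s\in\cR(\rho)$. Where $\rho=0$, the integrability of $\cD(\rho)$ gives $m(0)e^*(-\infty)=0$. There $m(0)e^*(u_k)\to0$ and $u_k\to-\infty$, which forces $s=0$. The same argument gives $b\in\cB(f)$. Thus $\rho$ is a weak solution.

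\smallskip
\textit{Step 5: strong convergence.} Step 4 applies to every subsequence of the one chosen first. Hence $E(\rho^\tau(t_\tau))\to E(\rho(t))$ whenever $t_\tau\to t$. We also have the elementary inequality
\[
\frac{\|\mu-\rho\|_1^2}{2\|\mu+\rho\|_1}\le\int_\Omega\frac{(\mu-\rho)^2}{2(\mu+\rho)}\le E(\mu)+E(\rho)-2E\Big(\frac{\mu+\rho}2\Big).
\]
With the weak lower semicontinuity of $E$, it gives $\rho^\tau(t_\tau)\to\rho(t)$ in $L^1$. As $t_\tau\to t$ is arbitrary, both convergences are locally uniform in time. This proves (i).

\smallskip
\textit{Step 6: uniqueness and bounds.} For (ii), by Proposition \ref{kato} with $\kappa=0$ and Gronwall's lemma, it suffices to show that $s_1-s_2\ge-C(\rho_1-\rho_2)$ on $\{\rho_1>\rho_2\}$. Under (a) this is immediate. Under (b), let one of the two solutions be at least $\lambda>0$, so that $\rho_1\ge\lambda$ on this set. We can write $s_i=m(\rho_i)h_i$ with $h_2\le h_1$ and $h_1\ge-C_\lambda$. By concavity of $m$,
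\[
s_1-s_2\ge\big(m(\rho_1)-m(\rho_2)\big)h_1\ge-C_\lambda\frac{m(\lambda)}{\lambda}(\rho_1-\rho_2).
\]

For (iii), note that $e^{C_0t}\rho$ satisfies \eqref{ce} with the same velocity and with sources $e^{C_0t}(s-C_0\rho)$ and $e^{C_0t}b$. These are non-positive where $e^{C_0t}f<\lambda$. Lemma \ref{chain}, with $a=e^{-V}$ and $\Phi(z)=(\lambda-z)_+^3$, shows that $\int a\Phi(e^{C_0t}f)$ remains zero. For the upper bound, apply the lemma to $\rho$ with a smooth convex $\Phi\ge0$ that vanishes exactly on $[0,\Lambda]$ and is affine near infinity.
\end{proof}

\begin{remark}\label{relax}\rm
The proof uses the scheme only through \eqref{onestep}. It therefore also applies to Problem 1.2 without the envelope, for exact minimizers when they exist and for minimizers up to an error $\tau^2/2$.
\end{remark}

\section{Properties of minimizers}

In this section $m\equiv1$, $\Psi$ is continuous, and $\mu\in L^1_+(\Omega)$. We let $\rho$ be the minimizer of $E+W_\tau(\mu,\cdot)$ for Problem 1.1, $(\gamma,h)$ an optimal move, and $\sigma=\rho+\tau h$. Densities are identified with measures on $\Omega$.

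\begin{lemma}\label{opt}\textbf{(Optimality conditions)} We have $\rho>0$ a.e. There are Borel functions $u,\varphi:\cO\to\R$, both equal to $\Psi$ on $\pO$, such that $u=\log\rho+V$ and $h\in\partial e^*(u)$ a.e. in $\Omega$, and
\begin{equation}\label{potentials}
\varphi(x)\le u(y)+c(x,y)\quad\text{for all }(x,y)\notin\pO\times\pO,
\end{equation}
with equality $\gamma$-a.e.
\end{lemma}

\begin{proof}
Let $u=\log\rho+V$ in $\Omega$ and $u=\varphi=\Psi$ on $\pO$. For $x\in\pO$ and a Borel set $A\subset\Omega$, add $t\,\delta_x\otimes1_A\,dy$ to $\gamma$ and $t1_A$ to $\rho$. Letting $t\downarrow0$, minimality and monotone convergence give $\int_A(u+c(x,\cdot)-\Psi(x))\ge0$. So $u\ge\Psi(x)-c(x,\cdot)$ a.e., and $\rho>0$. Next, with $\gamma$ fixed, $h$ minimizes pointwise the sum of $\tau e(h)$ and the entropy density of $\sigma-\tau h$. This gives $u\in\partial e(h)$.

For $x\in\Omega$ put
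\[
\varphi(x)=\min\Big\{\operatorname*{ess\,inf}_{\Omega}\big(u+c(x,\cdot)\big),\ \min_{\pO}\big(\Psi+c(x,\cdot)\big)\Big\}.
\]
This function is bounded and Lipschitz in $\Omega$. Using countable dense sets of points $x$, we see that \eqref{potentials} holds after redefining $u=\sup\varphi$ on a null set.

Fix $k$ and $\eps>0$. Let $\gamma_k$ be the restriction of $\gamma$ to the set where $y\in\pO$ or $|u(y)|+\sigma(y)\le k$. Choose probability measures $\kappa_x$, constant in $x$ on each piece of a finite Borel partition of $\Omega$, such that $\int(u+c(x,\cdot))\,d\kappa_x\le\varphi(x)+\eps$. Each can be taken to be a Dirac mass on $\pO$, or normalized Lebesgue measure on a set where $u$ is bounded. Remove $t\gamma_k$ from $\gamma$, and send the mass so released at each $x\in\Omega$ according to $\kappa_x$. Keep $h$ fixed. Then $\rho$ changes by $t$ times a bounded function, supported where $u$ is bounded. Differentiating at $t=0$ gives
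\[
\int\big(u(y)+c(x,y)-\varphi(x)\big)\,d\gamma_k\le\eps\|\mu\|_1.
\]
Since $\eps$ and $k$ are arbitrary, equality holds $\gamma$-a.e. in \eqref{potentials}.
\end{proof}

\begin{proposition}\label{contraction}\textbf{($L^1$ contraction)} For two sets of data $(\mu_i,\Psi_i)$ with $\Psi_1\le\Psi_2$, we have $\|(\rho_1-\rho_2)_+\|_1\le\|(\mu_1-\mu_2)_+\|_1$.
\end{proposition}

\begin{proof}
The sets $A=\{u_1>u_2\}$ and $B=\{\varphi_1>\varphi_2\}$ lie in $\Omega$. For $\gamma_1$-a.e. $(x,y)$ with $y\in A$,
\[
\varphi_1(x)=u_1(y)+c(x,y)>u_2(y)+c(x,y)\ge\varphi_2(x).
\]
Hence $\sigma_1(A)\le\mu_1(B)$. For $\gamma_2$-a.e. $(x,y)$ with $x\in B$,
\[
u_2(y)+c(x,y)=\varphi_2(x)<\varphi_1(x)\le u_1(y)+c(x,y).
\]
Hence $\mu_2(B)\le\sigma_2(A)$. Finally, $h_1\ge h_2$ on $A$, and $A=\{\rho_1>\rho_2\}$ up to a null set. So $\int_A(\rho_1-\rho_2)\le\int_A(\sigma_1-\sigma_2)\le\int_B(\mu_1-\mu_2)$.
\end{proof}

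\begin{lemma}\label{barrier}\textbf{(Barriers)} Let $w\in C^2(\R^d)$ satisfy $|\nabla w|\le L$ and $\tau|D^2w|\le\frac12$, and let $S=Id+\tau\nabla w$.
\begin{enumerate}[(i)]
\item If $w\ge\Psi+2\tau L^2$ on $\pO$ and $A=\{u>w\}$, then $\sigma(A)\le\mu(S(A)\cap\Omega)$.
\item If $w\le\Psi-2\tau L^2$ on $\pO$ and $A=\{u<w\}$, then $S(A)\subset\Omega$ and $\sigma(A)\ge\mu(S(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $S$ is a diffeomorphism of $\R^d$ which moves points by at most $\tau L$, and $S^{-1}(x)$ minimizes $w+c(x,\cdot)$. In both cases $A\subset\Omega$.

(i) Take $(x,y)$ with $y\in A$ and equality in \eqref{potentials}, and let $y'=S^{-1}(x)$. Then
\[
\varphi(x)>w(y)+c(x,y)\ge w(y')+c(x,y').
\]
Suppose the segment from $x$ to $y'$ meets $\pO$, and let $p$ be its first point there. Then
\[
\varphi(x)\le\Psi(p)+c(x,p)\le w(p)-2\tau L^2+c(x,y')\le w(y')+c(x,y'),
\]
a contradiction. So $x,y'\in\Omega$, and \eqref{potentials} gives $u(y')>w(y')$. Thus all the mass arriving in $A$ comes from $S(A)\cap\Omega$.

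(ii) Let $y\in A$ and $x=S(y)$. If the segment $[y,x]$ contained a point $p\in\pO$, we would have $u(y)\ge\Psi(p)-c(p,y)\ge w(p)+\frac32\tau L^2\ge w(y)$. Hence $x\in\Omega$. If equality holds in \eqref{potentials} at $(x,y')$, then
\[
u(y')+c(x,y')\le u(y)+c(x,y)<w(y)+c(x,y)\le w(y')+c(x,y').
\]
So $y'\in A$, and all the mass leaving $S(A)$ arrives in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Part (i) follows from Proposition \ref{contraction}.

\smallskip
(ii) For the data of Theorem \ref{main}, estimate \eqref{stab} follows from Proposition \ref{kato}, used in both directions, because $\cR_x$ is monotone. These data are dense, so the extension exists and is unique.

Given general data and $\eps>0$, choose a bounded $\tilde\rho_0\ge0$ with $\|\tilde\rho_0-\rho_0\|_1\le\eps$. Choose Lipschitz functions $\Psi^-\le\Psi\le\Psi^+$ with $\Psi^+-\Psi^-\le\eps$. By (i), the scheme for $(\rho_0,\Psi)$ stays within $\eps$ of the scheme for $(\tilde\rho_0,\Psi)$, which lies between the schemes for $(\tilde\rho_0,\Psi^\pm)$. The latter converge by Theorem \ref{main}, and their limits are within $C\eps$ of $\rho$ by \eqref{stab}. This proves the convergence.

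Now let $\Psi$ be Lipschitz, and consider the weak solutions with initial data $\min(\rho_0,j)$. By \eqref{stab} their masses are bounded on $[0,T]$. Put $a=e^{\Psi-V}$, $z=\rho/a$ and $Y=H_a(z)$ for any of them. Where $\rho>0$ we have $s(u-\Psi)\ge e^*(u)-e^*(\Psi)\ge-C$, so $s\,\theta_k(u-\Psi)\ge-C$ a.e. Lemma \ref{chain} with the functions $\Phi_k$, Young's inequality and the limit $k\to\infty$ give
\[
Y(t_2)+\frac12\int_{t_1}^{t_2}I_a(z)\,dt\le Y(t_1)+C(t_2-t_1).
\]
The Gagliardo--Nirenberg inequality in $H^1_0(\Omega)$ gives
\[
Y\le C+C\int_\Omega|\sqrt z-1|^{2+2/d}\le C\big(1+I_a(z)^{1/2}\big).
\]
Hence $Y'\le C-Y^2/C$ in distributions, and $Y(t)\le C(1+1/t)$ uniformly in $j$. So the limit $\rho(t_0)$ has finite entropy for every $t_0>0$. By \eqref{stab}, $\rho(t_0+\cdot)$ is the weak solution with that initial datum.

\smallskip
(iii) Let $U=\log\rho+V$. After a modification away from $\cO$, we may assume that $U$, $V$ and their derivatives up to order two are bounded. Let $L=\sup|\nabla U|$, and let $s=\div(\rho\nabla U)-\partial_t\rho$, so that $s\in\partial e^*(U)$ in $\Omega$. For $t=(n+1)\tau\le T$ and $S=Id+\tau\nabla U(t)$, Taylor's formula gives
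\begin{equation}\label{taylor}
\rho(n\tau,S(y))\det DS(y)=\rho(t,y)+\tau s(t,y)+O(\tau^2).
\end{equation}
Set $\eps_0=2\tau L^2$ and $\eps_{n+1}=\eps_n+M\tau(\eps_n+\tau)$, with $M$ to be chosen. For $n\tau\le T$ and small $\tau$ we have $\eps_n\le C_M\tau\le1$. We show by induction that $|\log\rho_n-\log\rho(n\tau)|\le\eps_n$ a.e.

Apply Lemma \ref{barrier}(i) to the step from $\rho_n$ to $\rho_{n+1}$, with $w=U(t)+\eps_{n+1}$. On $A$ we have $\rho_{n+1}>e^{\eps_{n+1}}\rho(t)$, and $h\ge s(t)$ by monotonicity. The induction hypothesis and \eqref{taylor} give
\[
\int_A\big(e^{\eps_{n+1}}\rho(t)+\tau s(t)\big)\le\sigma(A)\le e^{\eps_n}\int_A\big(\rho(t)+\tau s(t)+C\tau^2\big).
\]
The left side minus the right side is at least $(M\inf\rho-C)\,\tau(\eps_n+\tau)|A|$, with $C$ independent of $M$. For large $M$ this forces $|A|=0$. The lower bound follows in the same way from Lemma \ref{barrier}(ii), with $w=U(t)-\eps_{n+1}$. This proves the error estimate.

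For optimality, take $\Omega=(0,1)$, $V(x)=\Psi(x)=x$, $F'(r)=r-1$ and $\rho_0=1$. The solution is $\rho\equiv1$. For $n\ge1$, inequality \eqref{potentials} with $x=1$ gives
\[
\log\rho_n(y)\ge(1-y)-\frac{(1-y)^2}{2\tau}\quad\text{a.e.}
\]
The right side equals $\tau/2$ at $y=1-\tau$. Hence $\|\rho_n-1\|_\infty\ge\tau/2$ for $\tau<1$.
\end{proof}

\appendix
\section{The chain rule and auxiliary flows}

We keep the conventions of Section 3. Nothing in this appendix depends on the preceding results.

\begin{lemma}\label{parts}\textbf{(Integration by parts)} Let $G\in H^1(\Omega)$ with $G\ge1$. Let $J/G\in L^2(\Omega;\R^d)$, $q\in L^1(\Omega)$ and $b\in L^1(\pO)$ satisfy
\[
\int_\Omega J\cdot\nabla w=\int_\Omega qw+\int_\pO bw
\]
for all $w\in\cZ$. Then the identity holds for every bounded $w$ such that $\psi=wG$ belongs to $H^1_0(\Omega)$ in case (D), or to $H^1(\Omega)$ in case (R).
\end{lemma}

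\begin{proof}
Fix $k>\|w\|_\infty$, and note that $G\nabla w=\nabla\psi-w\nabla G\in L^2$. In case (D), approximate $\psi$ in $H^1$ by functions in $C_c^\infty(\Omega)$ and truncate them at $\pm kG$. The resulting functions $\psi_j$ converge to $\psi$ in $H^1$. Along a subsequence, $w_j=\psi_j/G\to w$ boundedly a.e., and $G\nabla w_j\to G\nabla w$ in $L^2$. So we may assume that $\psi$ has compact support. In case (R), extend $G-1$ and $\psi$ to $H^1(\R^d)$, keeping $G\ge1$ and $|\psi|\le kG$. Extend $J$ by zero.

Put $w_\eps=\eta_\eps*(\psi G)/\eta_\eps*G^2$ and test with $\eta_\eps*w_\eps$. The left side is $\int(\eta_\eps*J)\cdot\nabla w_\eps$. Its integrand converges a.e. to $J\cdot\nabla w$. By the Cauchy--Schwarz inequality it is bounded by
\[
C\big(\eta_\eps*|J/G|^2\big)^{1/2}\big(\eta_\eps*(|\nabla\psi|^2+|\nabla G|^2)\big)^{1/2},
\]
which converges in $L^1$. So the left side converges.

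On the right side, $\eta_\eps*w_\eps\to w$ boundedly at all common Lebesgue points of the $W^{1,1}_{loc}$ functions $\psi G$ and $G^2$. In case (R) these include $\mathcal H^{d-1}$-almost all of $\pO$, where the Lebesgue values are the traces \cite{EG}.
\end{proof}

\begin{lemma}\label{chain}\textbf{(Chain rule)} Let $\log a\in L^\infty(\Omega)$. For $i=1,\dots,n$, let $\rho_i:[0,T]\to L^1_+(\Omega)$ be weakly continuous and satisfy \eqref{ce} for $\zeta\in\cZ$, with $\rho_i|v_i|^2$, $s_i$ and $b_i$ integrable. Put $z_i=\rho_i/a$ and assume that $\sqrt{z_i}\in L^2(0,T;H^1(\Omega))$. In case (D) assume also that $\sqrt{z_i}-\sqrt{g_i}\in L^2(0,T;H^1_0(\Omega))$, with $g_i$ positive and Lipschitz on $[0,T]\times\cO$.
\begin{enumerate}[(i)]
\item In case (R), and in case (D) when $g_i$ does not depend on time, $\rho_i\in C([0,T];L^1)$.
\item Suppose all $\rho_i\in C([0,T];L^1)$. Let $\Phi\in C^2([0,\infty)^n)$ satisfy $|D\Phi|+(1+|z|)|D^2\Phi|\le C$. In case (D) assume that, for each $x\in\pO$, $D\Phi$ vanishes on the convex hull of $\{g(t,x):0\le t\le T\}$. Then, with $w_i=\partial_i\Phi(z)$,
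\[
\bigg[\int_\Omega a\Phi(z)\bigg]_0^t=\sum_i\int_0^t\bigg(\int_\Omega\rho_iv_i\cdot\nabla w_i-\int_\Omega s_iw_i-\int_\pO b_iw_i\bigg)dt'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_i=\rho_iv_i$. Extend $\rho_i,g_i$ evenly and $J_i,s_i,b_i$ oddly across $t=0$ and $t=T$. Denote mollification in time by a superscript $\delta$. The mollified curves are $C^1$ with values in $L^1$ and satisfy \eqref{ce} with flux $J_i^\delta$. By convexity,
\begin{equation}\label{jensen}
|J_i^\delta|^2\le\rho_i^\delta\,(\rho_i|v_i|^2)^\delta,\qquad\big|\nabla(z_i^\delta)^{1/2}\big|^2\le\big(|\nabla\sqrt{z_i}|^2\big)^\delta.
\end{equation}

At a fixed time, let $G=(1+\sum_jz_j^\delta)^{1/2}$ and $w=\partial_i\Phi(z^\delta)$. Then $wG=\Theta(\sqrt{z^\delta})$, where square roots are taken componentwise and
\[
\Theta(y)=(1+|y|^2)^{1/2}\,\partial_i\Phi(y_1^2,\dots,y_n^2)
\]
is Lipschitz. Hence $wG\in H^1(\Omega)$. In case (D), approximating $\sqrt z-\sqrt g$ by simple functions of time with values in $C_c^\infty(\Omega)$ shows that $\sqrt{z^\delta}-\sqrt{g^\delta}\in H^1_0$. Thus $wG-\Theta(\sqrt{g^\delta})$ is an $H^1$ function dominated by an $H^1_0$ function, and so it lies in $H^1_0$. The Lipschitz function $\Theta(\sqrt{g^\delta})$ vanishes on $\pO$. Therefore $wG\in H^1_0(\Omega)$. Lemma \ref{parts} now gives the formula in (ii) for the mollified curves.

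As $\delta\downarrow0$, the integrands on the right side converge in $L^1$. Indeed, they converge in measure, $D\Phi$ is bounded, and \eqref{jensen} bounds the first integrand by
\[
C\big((\rho_i|v_i|^2)^\delta\big)^{1/2}\sum_j\big((|\nabla\sqrt{z_j}|^2)^\delta\big)^{1/2},
\]
which converges in $L^1$. This proves (ii).

The same argument allows a different $\delta$ for each component. For (i), apply it to two mollifications of one curve, with $\Phi=(z_1-z_2)^2/(1+z_1+z_2)$. Since $D\Phi$ vanishes on the diagonal, the time derivative of $\int a\Phi(z^\delta,z^{\delta'})$ tends to zero in $L^1(0,T)$ as $\delta,\delta'\downarrow0$. The function itself tends to zero in $L^1(0,T)$, hence uniformly. By the Cauchy--Schwarz inequality, $z^\delta$ is Cauchy in $C([0,T];L^1)$.
\end{proof}

\begin{lemma}\label{flow}\textbf{(Auxiliary flows)} Let $\omega$ be bounded, open and Lipschitz, let $\log a\in L^\infty(\omega)$, and let $z_0\ge0$ satisfy $H_a(z_0)<\infty$. Let $\alpha(x,z)$ on $\omega\times\R$ and $\beta(x,z)$ on $\partial\omega\times\R$ be bounded Borel functions, uniformly Lipschitz in $z$. Suppose that, for some $z_*>0$, they are non-positive for $z\le z_*$ and vanish for $z\ge1/z_*$. Then
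\[
a\,\partial_tz=\div(a\nabla z)-\alpha(z)\ \text{ in }\omega,\qquad-a\,\partial_\nu z=\beta(z)\ \text{ on }\partial\omega
\]
has a weak solution $z\ge0$ starting at $z_0$, weakly continuous in $L^1$, such that for all $t$
\begin{equation}\label{flowineq}
H_a(z_t)+\int_0^t\bigg(I_a(z)+\int_\omega\alpha(z)\log z+\int_{\partial\omega}\beta(z)\log z\bigg)dt'\le H_a(z_0).
\end{equation}
The same holds on any bounded open set, without $\alpha$ and $\beta$, for the Dirichlet condition $\sqrt z-1\in L^2_{loc}([0,\infty);H^1_0(\omega))$.
\end{lemma}

\begin{proof}
By the trace inequality, the operator plus a multiple of the identity is Lipschitz and strongly monotone on $H^1(\omega)$. In the Dirichlet case we work with $z-1\in H^1_0(\omega)$. For bounded $z_0$, the classical theory of monotone parabolic equations \cite[Chapter 2]{Li} gives a solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Testing with $\min(z,0)$ shows that $z\ge0$. Test with $\log\frac{z+\eps}{1+\eps}$ and let $\eps\downarrow0$. The source terms are uniformly bounded below, so Fatou's lemma gives \eqref{flowineq}.

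For general $z_0$, start from $\min(z_0,k)$. By \eqref{flowineq}, the solutions $z^k$ have bounded entropy, and $\sqrt{z^k}$ is bounded in $L^2(0,T;H^1)$. On each ball $B\subset\omega$, the functions $az^k$ are bounded in $L^2(0,T;aW^{1,1}(B))$, and their time derivatives are bounded in $L^2(0,T;C_c^1(B)^*)$. The Aubin--Lions--Simon lemma \cite{Si} and equi-integrability give a subsequence converging in $L^1((0,T)\times\omega)$. By the equation it also converges weakly in $L^1$ at each time. In the Lipschitz case, the trace inequality shows that the traces of $\sqrt{z^k}$ converge in $L^2$. The equation and \eqref{flowineq} then pass to the limit.
\end{proof}

For Lipschitz domains, the next inequality is contained in \cite{EM}. We prove it for all bounded open sets by the Hopf--Lax argument known as Kuwada's lemma \cite{GKO}.

\begin{lemma}\label{plan}\textbf{(Plans from curves)} Let $\varrho:[0,\tau]\to L^1_+(\Omega)$ be weakly continuous and solve $\partial_t\varrho+\div(\varrho v)=0$ in distributions in $\Omega$. Then there is a plan $\gamma$ as in Problem 1.1, with interior marginals $\varrho_0$ and $\varrho_\tau$, such that $\int c\,d\gamma\le\frac12\int_0^\tau\!\int_\Omega\varrho|v|^2$.
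\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $\delta=\operatorname{dist}(\cdot,\pO)$. Collapse $\pO$ to a point $\partial$, and consider on the resulting compact space the continuous cost
\[
\bar c(x,y)=\frac1{2\tau}\min\{|x-y|^2,\ \delta(x)^2+\delta(y)^2\}.
\]
Add atoms at $\partial$ so that $\varrho_0$ and $\varrho_\tau$ have a common total mass larger than $\|\varrho_0\|_1+\|\varrho_\tau\|_1$. An optimal plan then charges $(\partial,\partial)$. Discard that atom, and route mass through nearest boundary points whenever the second option in $\bar c$ is used. This gives a plan $\gamma$ of the required type with the same cost.

By Kantorovich duality, this cost equals $\int\psi\varrho_\tau-\int\phi\varrho_0$, where $\phi,\psi$ are Lipschitz and $\psi(y)-\phi(x)\le\bar c(x,y)$. Equality holds at $(\partial,\partial)$, so we may assume that both functions vanish on $\pO$. Then $\phi\ge-\delta^2/2\tau$ and $\psi\le\delta^2/2\tau$.

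Extend $\phi$ by zero and put $\phi_t(y)=\min_{x\in\R^d}\big(\phi(x)+|x-y|^2/2t\big)$. This function is Lipschitz in $(t,y)$ and solves $\partial_t\phi_t+\frac12|\nabla\phi_t|^2=0$ a.e. By the bounds above, $\phi_t$ vanishes outside $\Omega$ for $t\le\tau$, and $\phi_\tau\ge\psi$ in $\Omega$. By truncation and mollification it is an admissible test function. Therefore
\[
\int c\,d\gamma\le\int_0^\tau\!\!\int_\Omega\varrho\Big(v\cdot\nabla\phi_t-\frac12|\nabla\phi_t|^2\Big)\le\frac12\int_0^\tau\!\!\int_\Omega\varrho|v|^2.\qedhere
\]
\end{proof}

\end{document}
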